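# One Time Reversal Suffices: Eliminating Quantifiers from Safety Proofs with History and Prophecy

Claude

*Autonomous unpublished manuscript*

## Abstract

Forward-backward reasoning and prophecy are known to simplify the invariants of particular protocols. We show that, with array-valued ghost state, such a simplification always exists for systems modeled in the stratified (EPR) fragment of first-order logic. If such a system has any first-order safe inductive invariant, then it has a proof with one forward and one backward induction, both over universally quantified clauses of at most three literals. The ghost state is updated by loop-free, quantifier-free assignments, and every verification condition is decidable. For a fixed system, the proof has size polynomial in a derivation of the original verification conditions. Two more passes make the invariants quantifier-free. We also prove two limits. A single direction of time is not enough. Without stratification, one unary function symbol suffices to make the required number of quantifier alternations unbounded, whatever ghost code is added.

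## 1 Introduction

A safety property of a transition system is usually proved by exhibiting an inductive invariant that excludes the bad states. For distributed protocols modeled in first-order logic, the invariant often needs quantifier alternation. Alternation enlarges the space that an inference tool must search [4]. It can also make checking the invariant undecidable, even when the protocol is written in a decidable fragment [3].

Auxiliary state is the traditional remedy, since history and prophecy variables can stand in for quantified variables [6, 7, 8]. Frenkel, McMillan, Padon, and Shoham [1] recently combined prophecy with incremental proofs that switch between forward and backward induction. In their case study, the combination reduces the proofs of Raft and several Paxos variants to universally quantified clauses. They point out that nothing guarantees the same outcome for other protocols.

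This paper provides such a guarantee and locates its boundary. The question would be trivial if ghost state could be defined by quantified formulas, since one ghost bit could then name the whole invariant. We therefore allow only quantifier-free assignments to arrays, and increments and decrements of counters. This code runs in lockstep with the system, either forward (history) or backward (prophecy). It has no loops, takes no extra steps, and never blocks, so adding it creates no proof obligation. A *sweep* adds such code in one direction and proves one inductive invariant in that direction.

Our contributions are the following.

- **Completeness.** A stratified safety problem with a first-order safe inductive invariant has a proof with two sweeps and universal three-literal clauses. It also has a proof with four sweeps and quantifier-free invariants. The original invariant is unrestricted: it may have any number of alternations and need not be stratified.
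- **A normal form.** These two kinds of proof establish exactly the problems that have a first-order invariant after any number of stratified history and prophecy passes.
- **Optimality of two sweeps.** Some stratified problem with a first-order invariant has no one-sweep proof with a universal invariant, in either direction.
- **Necessity of stratification.** With one unary function symbol, ghost code cannot reduce invariants to any fixed number of alternations.

These are results about the existence of proofs, and we give no new search procedure. Our system keeps the forward-backward rules of [1] but replaces its witness rule with a rule for ghost code. We do not claim that the witness rule alone is complete for clauses.

Section 2 illustrates the construction, and Section 3 fixes notation. Section 4 defines sweep proofs, Section 5 proves completeness, and Section 6 presents the two limits. Section 7 covers related work. Appendix A proves the results of Section 6.

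## 2 Overview

### 2.1 An Invariant with Quantifier Alternation

Our example explores an automaton with a fixed transition relation $E(x,a,y)$, where $x,y$ are states and $a$ is a letter. The relation $D(x,a)$ records that an $a$-successor of $x$ has been seen, and $A$ is the set of current states. The constants $c$ (a state) and $\ell$ (a letter) are inputs, chosen freely in each step. A step leaves $E$ unchanged and either inspects a state or reads a letter. Reading is allowed only once $D$ is full.

$$
\begin{aligned}
\iota &= \forall x,a.\ A(x)\wedge\neg D(x,a)\\
\tau_{\mathrm{inspect}} &= \forall x,a.\ \big(D'(x,a)\leftrightarrow D(x,a)\vee E(x,a,c')\big)\wedge\big(A'(x)\leftrightarrow A(x)\big)\\
\tau_{\mathrm{read}} &= \forall x,y,a.\ D(x,a)\wedge D'(x,a)\wedge\big(A(x)\wedge E(x,\ell',y)\to A'(y)\big)\\
\beta &= \forall x.\ \neg A(x)
\end{aligned}
$$

The set $A$ never becomes empty, as the following safe inductive invariant shows:

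$$I_0=(\exists x.\,A(x))\ \wedge\ \forall x,a.\ \big(D(x,a)\to\exists y.\,E(x,a,y)\big).$$

The second conjunct has an alternation from the state sort to itself, so its verification condition is outside EPR.

### 2.2 Replacing Quantifiers with Loops

Suppose we have a log of an error trace with $N$ transitions. Only the logged values of $c$ matter, so a quantifier over states can be replaced by a loop over $0,\dots,N$. Five loops then yield a contradiction.

The first computes, for all times at once, whether $A$ contains a logged state. This holds at time $0$ and fails at time $N$, and the second loop finds a step at which it turns false. The third finds a logged $x\in A$ just before that step. The step must read some letter $\ell$, so $D(x,\ell)$ holds. The fourth loop finds the inspection that set $D(x,\ell)$, whose input $y$ satisfies $E(x,\ell,y)$. The fifth confirms that this fact about $E$ did not change in between. Thus the logged state $y$ is in $A$ after the step, a contradiction. Each of these loops has a universal invariant.

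### 2.3 Running the Loops Inside the Trace

Ghost code has no loops, but the trace itself supplies one. A forward sweep writes the log. A backward sweep starts at the bad state with the complete log, and performs five loop iterations there and five per transition. It finishes all the loops exactly when it reaches the initial state. The backward invariant says which loop is running and that its loop invariant holds.

In general the number of loops depends on the original proof. This affects the amount of work per transition, but not the number of sweeps.

## 3 Preliminaries

We use many-sorted first-order logic with equality and follow the notation of [1]. A *safety problem* $\Pi=(\iota,\tau,\beta)$ over a finite vocabulary $\Sigma$ has sentences $\iota,\beta$ over $\Sigma$ and a sentence $\tau$ over $\Sigma\uplus\Sigma'$. A *trace* is a finite sequence of structures with a common domain whose consecutive members satisfy $\tau$. The problem is *safe* if no trace leads from $\iota$ to $\beta$. We write

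$$\Pi^{-1}=(\beta,\tau^{-1},\iota),\qquad \Pi|_\varphi=(\iota\wedge\varphi,\ \tau\wedge\varphi\wedge\varphi',\ \beta\wedge\varphi).$$

A sentence $I$ is an *inductive invariant* if $\iota\Rightarrow I$ and $I\wedge\tau\Rightarrow I'$. It is *safe* if also $I\Rightarrow\neg\beta$. These three implications are its *verification conditions*. We assume that every sort has a constant.

**Index sorts.** Some sorts may be designated *index sorts*, and traces interpret them as $\mathbb Z$. An index sort comes with the constant $0$ and a relation symbol for each integer linear constraint, such as $x\le y$ or $y=x+1$. These symbols are *rigid*: they are shared by all states. There is no function symbol for addition.

Let $Z$ be the set of universal sentences over the rigid symbols that hold in $\mathbb Z$. Implication and satisfiability are always taken modulo $Z$. Any subset of $\mathbb Z$ containing $0$, with the standard relations, satisfies $Z$.

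**Stratification.** The *sort graph* of a vocabulary has an edge from each argument sort of a function symbol to its result sort. The vocabulary is *stratified* if this graph is acyclic. A safety problem is *stratified* if its vocabulary is stratified and $\iota,\tau,\beta$ are universal. Models in the extended EPR fragment of [2] take this form once their Skolem symbols are added to the state. Doing so preserves safety and safe inductive invariants.

A stratified vocabulary has finitely many ground terms, and universal sentences are preserved in substructures. Hence an invalid verification condition with a universal invariant has a countermodel of computably bounded size. Whether a finite structure is consistent with $Z$ is a question of integer linear arithmetic, so these conditions are decidable. By compactness, a valid condition uses finitely many sentences of $Z$, and with these as axioms it is an ordinary EPR query.

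**Forward-backward proofs.** The system $\mathbf{FBI}$ of [1] has four rules.

- (Ind) derives $(\iota,\tau,\neg\varphi)$ when $\varphi$ is an inductive invariant.
- (Cons) derives $(\iota,\tau,\beta)$ from $(\iota,\tau,\neg\varphi)$ when $\varphi\Rightarrow\neg\beta$.
- (Inc) derives $\Pi$ from $(\iota,\tau,\neg\varphi)$ and $\Pi|_\varphi$.
- (Rev) derives $\Pi$ from $\Pi^{-1}$.

The system $\mathbf{FBPI}$ adds a rule for prophecy witnesses.

**Fact 3.1** ([1, §4.2 and §5.1]). *A problem with an $\mathbf{FBPI}$ proof has a first-order safe inductive invariant. For an $\mathbf{FBI}$ proof, the invariant can be taken to be a Boolean combination of the predicates used in (Ind).*

The conversions are purely logical, so they also hold modulo $Z$.

## 4 Sweep Proofs

A *definition* of a symbol $g$ from a vocabulary $V$ not containing $g$ is a universal sentence of one of three forms:

- **(D1)** $\forall\bar x.\ g(\bar x)\leftrightarrow\gamma(\bar x)$, where $\gamma$ is quantifier-free over $V$.
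- **(D2)** $\forall\bar x.\ g(\bar x)=e(\bar x)$, where $e$ is a term over $V$ that may use if-then-else with quantifier-free conditions.
- **(D3)** $g=e+1$ or $g=e-1$, where $g$ is a constant of an index sort and $e$ is a ground term over $V$.

**Definition 4.1.** A *history* $H$ over $\Sigma$ consists of fresh symbols $g_1,\dots,g_m$, which may use fresh index sorts, and two lists of definitions. The *initial list* $H_0$ defines each $g_i$ from $\Sigma$ and $g_1,\dots,g_{i-1}$. The *step list* $H_1$ defines each $g_i'$ from $\Sigma$, $\Sigma'$, $g_1,\dots,g_m$, and $g_1',\dots,g_{i-1}'$. Reading the lists as conjunctions, put

$$\Pi+H=(\iota\wedge H_0,\ \tau\wedge H_1,\ \beta).$$

Adding $H$ as a *prophecy* gives $(\Pi^{-1}+H)^{-1}$. A *ghost extension* of $\Pi$ is obtained by adding finitely many histories and prophecies, possibly none.

We extend $\mathbf{FBI}$ with one rule, which has no semantic side condition:

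$$\text{(Hist)}\quad\frac{\Pi+H}{\Pi}$$

We need only proofs of the following sequential shape.

**Definition 4.2.** A *forward sweep* on $\Pi$ consists of a history $H$ and an inductive invariant $J$ of $\Pi+H$. Its result is $(\Pi+H)|_J$. A *backward sweep* is a forward sweep on $\Pi^{-1}$, with the result reversed again.

A *$k$-sweep proof* is a sequence of $k$ sweeps in alternating directions, each applied to the result of the previous one. The last sweep must leave an unsatisfiable bad-state formula if it is forward, and an unsatisfiable initial-state formula if it is backward. The proof is *stratified* if its whole vocabulary is.

**Theorem 4.3 (Soundness).** *If $\Pi$ has a sweep proof, then the ghost extension given by its histories has a safe inductive invariant that is a Boolean combination of the proof's invariants. If any ghost extension of $\Pi$ has a safe inductive invariant, then $\Pi$ is safe.*

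*Proof.* Add all the ghost code first. This only strengthens the hypotheses of the verification conditions, so the invariants form an $\mathbf{FBI}$ proof of the extension, and Fact 3.1 applies.

For the second claim, definitions can be evaluated along any finite trace, in either direction. Every error trace of $\Pi$ therefore extends to an error trace of the extension. ∎

## 5 Completeness of Two Sweeps

**Theorem 5.1.** *For a stratified safety problem $\Pi$, the following are equivalent.*

*(a) Some stratified ghost extension of $\Pi$ has a first-order safe inductive invariant.*

*(b) $\Pi$ has a stratified proof with one forward sweep followed by one backward sweep, whose invariants are conjunctions of universally quantified clauses with at most three literals.*

*(c) $\Pi$ has a stratified four-sweep proof with quantifier-free invariants.*

*For a fixed ghost extension, the ghost code and invariants in (b) can be chosen of size polynomial in the size of tree-like sequent derivations, with cuts allowed, of the verification conditions in (a).*

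All verification conditions in (b) and (c) are decidable, although those in (a) may lie outside every fragment considered here. Together with Fact 3.1, the theorem gives the guarantee we set out to prove.

**Corollary 5.2.** *Every stratified problem with a first-order safe inductive invariant, or with an $\mathbf{FBPI}$ proof using arbitrary predicates, has proofs as in (b) and (c).*

The main work is to derive (b) from (a). We first construct a sequence of loops that refutes the log of any error trace, and then fold these loops into one backward sweep.

### 5.1 Logs and Rounds

Let $\mathsf{time}$ be a fresh index sort with a constant $N$. The *log vocabulary* $\hat\Sigma$ contains, for each non-rigid $s\in\Sigma$, a symbol $\hat s$ with an extra first argument of sort $\mathsf{time}$. It is stratified whenever $\Sigma$ is.

We write $\varphi[t]$ for $\varphi$ with each $s(\cdots)$ replaced by $\hat s(t,\cdots)$. Likewise, $\tau[t,t^+]$ reads unprimed symbols at $t$ and primed symbols at $t^+$. Define

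$$
\begin{aligned}
\mathrm{Steps}(\tau,v)&=\forall t,t^+.\ 0\le t\wedge t^+=t+1\wedge t^+\le v\to\tau[t,t^+],\\
\mathrm{Log}(\Pi)&=0\le N\wedge\iota[0]\wedge\mathrm{Steps}(\tau,N)\wedge\beta[N].
\end{aligned}
$$

A round is a loop over the log, together with its loop invariant.

**Definition 5.3.** Let $\Gamma$ be a universal sentence over a stratified vocabulary $\Delta$, with $\Gamma\Rightarrow 0\le N$. Let $u$ be a fresh constant of sort $\mathsf{time}$. An *ascending round* over $\Gamma$ consists of a history $H$ over $\Delta\cup\{u\}$ that preserves stratification, and a universal inductive invariant $L$ of the transition system

$$(\Gamma\wedge u=0\wedge H_0,\quad u<N\wedge u'=u+1\wedge H_1),$$

in which the symbols of $\Delta$ never change. Its *output* is $L[N/u]$.

A *descending round* starts with $u=N$, steps by $0<u\wedge u'=u-1$, and has output $L[0/u]$. In both cases $L$ includes the conjuncts $\Gamma$ and $0\le u\le N$, which we leave implicit.

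A *refutation* of $\Gamma$ is a nonempty sequence of rounds, the first over $\Gamma$ and each later one over the previous output, whose last output is unsatisfiable.

A round over $\Gamma$ can also be used over any stronger universal sentence, by adding that sentence to $L$.

**Lemma 5.4 (Replay).** *If $\Pi^*$ is a stratified ghost extension of $\Pi$, then some sequence of rounds leads from $\mathrm{Log}(\Pi)$ to a sentence that implies $\mathrm{Log}(\Pi^*)$.*

*Proof.* It suffices to treat one addition. For a history $H$, use an ascending round with a working copy $g$ and a log $\hat g$ of each symbol of $H$.

The initial list executes $H_0$, reading $\Sigma$ from the log at $u$, and then sets $\hat g(t,\bar x)$ to $g(\bar x)$ for all $t$. The step list executes $H_1$, reading $\Sigma$ at $u$ and $\Sigma'$ at $u'$. It then sets $\hat g'(t,\bar x)$ to $g'(\bar x)$ if $t=u'$, and to $\hat g(t,\bar x)$ otherwise.

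The invariant states $H_0[0]$, $\mathrm{Steps}(H_1,u)$, and that each $\hat g(u,\cdot)$ agrees with $g$. A step leaves positions up to $u$ untouched and establishes $H_1[u,u']$, so the invariant is inductive. The output implies $\mathrm{Log}(\Pi+H)$. A prophecy is handled by the mirror-image descending round. ∎

Two simple rounds will replace all quantifier reasoning.

**Lemma 5.5.** *Let $\gamma(\bar z,t)$ and $\chi(t)$ be quantifier-free formulas over the current vocabulary, with $t$ of sort $\mathsf{time}$.*

*(Tabulate) One round introduces a relation $Q$ whose output implies, for all values of the variables,*

$$
\begin{aligned}
&0\le t\le N\wedge\gamma(\bar z,t)\to Q(\bar z,N), &&\text{(T1)}\\
&Q(\bar z,0)\to\gamma(\bar z,0), &&\text{(T2)}\\
&t^+=t+1\wedge Q(\bar z,t^+)\to Q(\bar z,t)\vee\gamma(\bar z,t^+). &&\text{(T3)}
\end{aligned}
$$

*(Search) One round introduces constants $a,b$ whose output implies $0\le a,b\le N$ and*

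$$\chi(N)\to\chi(b)\wedge\big(b=0\vee(b=a+1\wedge\neg\chi(a))\big).\qquad\text{(S)}$$

*Proof.* Both rounds are ascending.

For Tabulate, initially define $Q(\bar z,t)\leftrightarrow\gamma(\bar z,0)$. In a step define

$$Q'(\bar z,t)\leftrightarrow Q(\bar z,t)\vee\big(u'\le t\wedge\gamma(\bar z,u')\big).$$

The invariant consists of (T2), (T3), and (T1) restricted to $t\le u$. All three hold initially. A step preserves (T1) because $u'\le N$, and (T2) because $u'>0$. For (T3), if $Q(\bar z,t^+)$ already held, use the old instance of (T3). Otherwise $u'\le t^+$ and $\gamma(\bar z,u')$ hold. Then either $u'=t^+$, giving $\gamma(\bar z,t^+)$, or $u'\le t$, giving $Q'(\bar z,t)$.

For Search, start with $a=b=0$. A step sets $(a',b')=(u,u')$ if $\neg\chi(u)\wedge\chi(u')$, and otherwise keeps $a$ and $b$. The invariant consists of the bounds and (S) with $\chi(u)$ in place of $\chi(N)$. It holds initially. If $\chi(u')$ holds after a step, then either $\chi(u)$ held and the old pair is kept, or the new pair satisfies the conclusion. ∎

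The two rounds combine to produce witnesses. For ground terms $\bar r$, apply Search to $\chi(t)=Q(\bar r,t)$. By (S), (T2), and (T3), the resulting constant $b$ satisfies

$$0\le b\le N\quad\text{and}\quad Q(\bar r,N)\to\gamma(\bar r,b).\qquad\text{(W)}$$

### 5.2 Eliminating Quantifiers with Rounds

We use Henkin's reduction of first-order logic to propositional logic [12, §4]. Write formulas with $\neg$, $\wedge$, and $\exists$. Let $U$ be a set of universal sentences containing the equality axioms, and let $U\cup\{\Phi\}$ be unsatisfiable. Then there are fresh constants $w_1,\dots,w_k$ and finitely many sentences of two kinds:

- *witness axioms* $(\exists y.\psi_i)\to\psi_i[w_i/y]$ for $i=1,\dots,k$, where $\psi_i$ contains none of $w_i,\dots,w_k$;
- *instance axioms* $\psi[r/y]\to\exists y.\psi$, where $r$ is a ground term.

These axioms, $\Phi$, and the ground instances of $U$ are propositionally inconsistent, when sentences that begin with $\exists$ are treated as atoms.

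Such axioms can be read off a tree-like sequent derivation with polynomial overhead. Each quantifier inference contributes one axiom, and the eigenvariables, made distinct and ordered from the root, serve as the $w_i$. Each hypothesis from $U$ contributes one further witness axiom per quantifier, which lets us replace it with a ground instance.

**Lemma 5.6.** *If a stratified problem $\Pi$ has a first-order safe inductive invariant $I$, then $\mathrm{Log}(\Pi)$ has a refutation. For fixed $\Pi$, its size is polynomial in that of tree-like sequent derivations of the verification conditions of $I$.*

*Proof.* Let $a,b$ be fresh constants of sort $\mathsf{time}$. Let $U$ consist of $\mathrm{Log}(\Pi)$, the bounds $0\le a,b\le N$, the set $Z$, and the equality axioms. Let

$$\Phi=\neg I[N]\to\neg I[b]\wedge\big(b=0\vee(b=a+1\wedge I[a])\big).$$

Then $U\cup\{\Phi\}$ is unsatisfiable. Safety of $I$ and $\beta[N]$ give $\neg I[N]$, and hence $\neg I[b]$. If $b=0$, this contradicts initiation. Otherwise $\tau[a,b]$ and $I[a]$ hold, contradicting consecution.

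A sequent derivation of this contradiction is obtained, with polynomial overhead, by inserting time arguments into the three given derivations. Fix corresponding witness and instance axioms. We construct rounds that make quantifier-free translations of $\Phi$ and of all these axioms true.

*Shapes.* A *shape* is a term over $\hat\Sigma$ whose subterms of sort $\mathsf{time}$ are pairwise distinct variables and which has no other variables. The only shape of sort $\mathsf{time}$ is a variable. Every sort has a shape, and by stratification there are finitely many up to renaming. Write them as $\theta(t_1,\dots,t_d)$ with a common $d\ge1$.

Call an element of a structure *covered* if it equals $\theta(\bar t)$ for some shape $\theta$ and some $\bar t$ in $[0,N]$. Applying a function symbol of $\hat\Sigma$ to shapes with disjoint variables gives a shape. Covered elements are therefore closed under these functions.

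*Skeletons.* In a formula $\exists y.\psi$, replace each maximal occurrence of a term containing no variable bound in $\exists y.\psi$ by a new variable, in order from left to right. The result $\kappa(\bar z)$ is the *skeleton* of the formula, and $\exists y.\psi$ equals $\kappa(\bar r)$ for some terms $\bar r$. We identify skeletons that differ only in the names of bound variables. Substituting terms for free variables does not change a skeleton.

We will assign a quantifier-free formula $E_\kappa(\bar z)$ to the skeleton of every existential subformula of $\Phi$ and the axioms. Let $\varphi^\circ$ be $\varphi$ with each outermost existential subformula $\kappa(\bar r)$ replaced by $E_\kappa(\bar r)$. This translation commutes with the connectives and with substitution for free variables.

*Step 1: tables.* Process the skeletons $\kappa=\exists y.\psi(\bar z,y)$ in order of increasing number of quantifiers, so that $\psi^\circ$ is already defined. Put

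$$\gamma_d(\bar z,t_1,\dots,t_d)=\bigvee_\theta\psi^\circ\big(\bar z,\theta(t_1,\dots,t_d)\big),$$

where $\theta$ ranges over the shapes of the sort of $y$. For $j=d,\dots,1$, tabulate $\gamma_j$ along $t_j$ to obtain $Q_j$, and put

$$\gamma_{j-1}(\bar z,t_1,\dots,t_{j-1})=Q_j(\bar z,t_1,\dots,t_{j-1},N).$$

Let $E_\kappa=\gamma_0$. By $d$ applications of (T1), every model of the output satisfies

$$\psi^\circ(\bar z,y)\to E_\kappa(\bar z)\quad\text{for all }\bar z\text{ and all covered }y.\qquad(1)$$

*Step 2: the failing step.* Apply Search to $\chi(t)=\neg I[t]^\circ$, naming its constants $a$ and $b$. The output implies $\Phi^\circ$ and $0\le a,b\le N$.

*Step 3: witnesses.* Process the witness axioms in order. Let the antecedent of the $i$-th be $\kappa(\bar r)$, where $\kappa=\exists y.\psi(\bar z,y)$. The terms $\bar r$ are ground and use only constants already introduced.

Apply (W) successively to $Q_1,\dots,Q_d$. This yields constants $\bar c$ in $[0,N]$ with $E_\kappa(\bar r)\to\gamma_d(\bar r,\bar c)$. One more round defines $w_i$ in its initial list and keeps it fixed. The value of $w_i$ is $\theta(\bar c)$ for the first shape satisfying $\psi^\circ(\bar r,\theta(\bar c))$, or for the last shape if none does. The invariant of this round says that $w_i$ is one of the terms $\theta(\bar c)$ and that

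$$E_\kappa(\bar r)\to\psi^\circ(\bar r,w_i).\qquad(2)$$

*The contradiction.* Suppose the last output has a model. Give each relevant sentence $\varphi$ the truth value of $\varphi^\circ$ in this model. This valuation respects the connectives. It makes the ground instances of $U$ true, since they are quantifier-free and hold in the model. It makes $\Phi$ true by Step 2, and the witness axioms true by (2).

The constants $0,N,a,b,w_1,\dots,w_k$ denote covered elements, so every ground term in an instance axiom does too. By (1), the instance axioms are true. This contradicts their propositional inconsistency.

Each skeleton and each witness axiom costs at most $d+1$ rounds, each of polynomial size. ∎

### 5.3 Folding the Rounds into One Sweep

**Lemma 5.7.** *If $\Pi$ is stratified and $\mathrm{Log}(\Pi)$ has a refutation, then $\Pi$ has a proof as in Theorem 5.1(b), of size polynomial in the size of the refutation.*

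*Proof.* Let the refutation have $K$ rounds, with invariants $L_1,\dots,L_K$ and a shared counter $u$.

*The forward sweep.* The history consists of a constant $n$ of sort $\mathsf{time}$ and a private copy of $\hat\Sigma$, the *running log*. Initially $n=0$, and every position of the running log holds the initial state. A transition sets $n'=n+1$ and overwrites position $n'$ with the new state.

The invariant $J_1$ states that $0\le n$, that position $n$ holds the current state, and that the running log satisfies $\iota[0]$ and $\mathrm{Steps}(\tau,n)$. It is universal. It is inductive because a transition leaves positions up to $n$ untouched and establishes $\tau[n,n']$.

*Micro-steps.* The backward sweep introduces $N$, $\hat\Sigma$, $u$, the symbols of all rounds, and nullary relations $\mathit{phase}_1,\dots,\mathit{phase}_K$. In phase $j$, a *micro-step* acts as follows.

1. If $u$ has not reached the end of round $j$, it advances $u$ and executes the step list of round $j$.
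2. If $u$ has reached the end and $j<K$, it enters phase $j+1$, resets $u$ to the start of round $j+1$, and executes that round's initial list.
3. Otherwise it does nothing.

All other symbols keep their values.

Let $p_j$ denote $u$ if round $j$ ascends and $N-u$ if it descends. For a linear expression $r$ in $N$ and $n$, let $S(r)$ say that exactly one phase holds and that

$$\bigwedge_{j=1}^K\Big(\mathit{phase}_j\to L_j\wedge(j-1)(N+1)+p_j+1=r\Big).$$

This sentence is universal. Since $K$ and $j$ are fixed numbers, each equation is a linear constraint.

If $S(r)$ holds and $r<K(N+1)$, then $S(r+1)$ holds after a micro-step. In case 1 this is consecution for $L_j$. In case 2, $L_j$ gives the output of round $j$, and initiation gives $L_{j+1}$. Case 3 would require $r=K(N+1)$.

*The backward sweep.* At a bad state, the initial list sets $N$ to $n$ and copies the running log into $\hat\Sigma$. These symbols remain fixed afterwards. It then enters phase 1, initializes $u$ and round 1, and performs $K-1$ micro-steps. The step list performs $K$ micro-steps.

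A fixed number of micro-steps can be written as one list of definitions. Give each intermediate value its own symbol, evaluate all branches, and select the result by if-then-else. Symbols that a list does not otherwise define receive a constant value. The extra symbols have the same sorts as those they copy, so the vocabulary stays stratified.

The invariant is

$$J_2=S\big(K(N-n+1)\big).$$

For initiation, $\beta\wedge J_1$ implies $\mathrm{Log}(\Pi)$ for the copied log. Thus $S(1)$ holds once round 1 is initialized, and $S(K)$ holds after $K-1$ micro-steps. Since $n=N$, this is $J_2$.

For consecution, a reversed transition lowers the counter from $n$ to $n-1$, and $J_1$ gives $n-1\ge0$. Hence $K(N-n+1)\le KN$. Each of the next $K$ micro-steps therefore starts with $r<K(N+1)$, and together they establish $J_2$ for $n-1$.

At an initial state $n=0$, so $J_2$ gives $S(K(N+1))$. Since $0\le p_j\le N$, the phase is $K$ and $p_K=N$. Then $L_K$ gives the last output of the refutation, which is unsatisfiable.

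*Three-literal clauses.* Write each invariant as $\forall\bar x.\,\varphi(\bar x)$ with $\varphi$ quantifier-free, and apply Tseitin's encoding [13]. For every subformula $\alpha$ of $\varphi$, append to both lists of the sweep a definition of a relation $R_\alpha(\bar x)$ on the new state. It is defined from an atom, or from at most two earlier such relations.

Replace the invariant by $\forall\bar x.\,R_\varphi(\bar x)$ and the clauses of these definitions. The result is equivalent to the old invariant together with the definitions, which every step reestablishes. It is therefore inductive, and its clauses have at most three literals. All the constructions above have polynomial size. ∎

### 5.4 Quantifier-Free Invariants

A universal invariant can be replaced by ghost constants that follow a counterexample to it in the opposite direction. This is the familiar use of prophecy in place of universal quantifiers [6, 7], applied here to both sweeps.

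**Lemma 5.8.** *In Theorem 5.1, (b) implies (c).*

*Proof.* The first two sweeps add the ghost code of the given proof, with invariant $\mathit{true}$. Call the result $(\iota^*,\tau^*,\beta^*)$, and write the given invariants as $J_i=\forall\bar x.\,j_i(\bar x)$. Their verification conditions imply

$$
\begin{array}{lll}
\text{(i)}\ \ \iota^*\Rightarrow J_1, & \text{(ii)}\ \ J_1\wedge\tau^*\Rightarrow J_1', & \text{(iii)}\ \ \beta^*\wedge J_1\Rightarrow J_2,\\[2pt]
\text{(iv)}\ \ J_1\wedge\tau^*\wedge J_2'\Rightarrow J_2, & \text{(v)}\ \ \iota^*\Rightarrow\neg J_2. &
\end{array}
$$

A *candidate* is a tuple of ground terms over the symbols available at a given point. There are finitely many candidates, so a definition can select one with a given quantifier-free property whenever one exists, and a default otherwise. We apply (ii)–(v) in the substructure generated by the ground terms. The universal sentences $\iota^*,\tau^*,\beta^*$ and $Z$ are preserved there, and any counterexample to $J_1$ or $J_2$ there is a candidate.

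The third sweep is forward and adds constants $\bar w$ and a flag $F$. Initially $F$ is false, and $\bar w$ is a candidate violating $j_2$, which exists by (v). A step selects as $\bar w'$ a candidate violating $j_2'$, if there is one. It sets $F'$ if $F$ held or some candidate violates $j_1$ in the earlier state. By (iv), the formula $F\vee\neg j_2(\bar w)$ is inductive.

The fourth sweep is backward and adds constants $\bar v$. At a bad state, and in each reversed step, it selects as $\bar v$ a candidate violating $j_1$ in the state being entered, if there is one. Its invariant is $F\vee\neg j_1(\bar v)$.

For initiation, a bad state with $\neg F$ satisfies $\neg j_2(\bar w)$, so (iii) supplies a candidate. For consecution, suppose $\neg F$ holds in the earlier state. If $F'$ holds, this step set the flag, so a candidate exists. Otherwise $\neg j_1'(\bar v')$ holds, and (ii) supplies one.

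Finally, an initial state has $\neg F$, so the invariant gives $\neg j_1(\bar v)$. This contradicts (i). ∎

*Proof of Theorem 5.1.* Assume (a) holds for the extension $\Pi^*$. Lemma 5.4, followed by Lemma 5.6 for $\Pi^*$, gives a refutation of $\mathrm{Log}(\Pi)$. Lemma 5.7 then gives (b) with the stated size bound. Lemma 5.8 derives (c) from (b), and Theorem 4.3 derives (a) from (c). ∎

## 6 Limits of Simplification

The reversal of time in Theorem 5.1(b) cannot be avoided, even with ghost arrays and counters.

**Theorem 6.1.** *There is a stratified safety problem, with no function symbols other than constants, that has a first-order safe inductive invariant but no stratified one-sweep proof with a universal invariant, in either direction.*

Consecutive sweeps in the same direction can be merged, by concatenating their histories and conjoining their invariants. Every stratified universal proof of this problem must therefore change direction.

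Stratification was used in Lemma 5.6 to name every relevant element by a bounded number of log positions. Without it, no bound on alternation is possible.

**Theorem 6.2.** *For every $q\ge1$ there is a safety problem with universal $\iota,\tau,\beta$, over one sort with two constants, one unary function, and one relation, such that:*

1. *it has a first-order safe inductive invariant;*
2. *no ghost extension of it, stratified or not, has a prenex safe inductive invariant with at most $q$ quantifier blocks.*

*In particular, it has no sweep proof, of any length, whose invariants are prenex with at most $q-1$ blocks.*

Both theorems are proved in Appendix A. The second proof adapts to every cyclic sort graph, so acyclicity is exactly the condition on the sort graph under which Theorem 5.1's elimination of quantifiers is always possible.

## 7 Related Work and Concluding Remarks

The closest work is that of Frenkel et al. [1], from which we take the forward-backward rules and the conversion of proofs into invariants. They show that their rules add proof power over fixed sets of predicates, and they simplify specific protocols. Corollary 5.2 is a converse to their conversion, in a system with ghost code. Theorem 6.1 shows that combining the two directions of time is necessary for such a converse.

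Auxiliary variables give complete methods for concurrent programs and for refinement [5, 10, 11]. Those theorems rely on expressive assertion languages and do not bound quantifier structure. Recording the execution in a history variable is a standard device from that literature.

McMillan [6], Mann et al. [7], and Vick and McMillan [8] use history and prophecy to remove universal quantifiers, and Lemma 5.8 builds on this idea. Mann et al. also translate their proofs back into $\exists^*\forall^*$ invariants. The Whiel system [9] uses prophecies of the final values of relations to organize nested inductions, which resemble our sequences of rounds. To our knowledge, none of these works eliminates arbitrary alternation.

Padon et al. [2] use derived relations to bring proofs into EPR. Feldman et al. [3] compare such instrumentation with quantifier instantiation for $\forall^*\exists^*$ invariants, and show that suitable instrumentation can simulate instantiation of any depth. A derived relation stands for a quantified formula, and the instrumented program must respect that meaning. Our ghost code is executed without any such assumption.

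Several of our tools come from elsewhere. Replacing a bounded quantifier by a computed predicate and a quantifier-free induction is standard in bounded arithmetic [14]. Skeletons are the matrices of Hilbert's $\varepsilon$-calculus, and Lemma 5.7 is a form of linear speed-up. Theorem 6.1 combines the observation that universal invariants survive the deletion of elements [15] with a substructure argument in the style of dynamic complexity [16]. Theorem 6.2 turns Orevkov's example [17] into a transition system.

For stratified systems, then, quantifier alternation in invariants can always be exchanged for ghost state and one reversal of time. Our construction uses arrays of large arity and makes no attempt to be economical. It remains open how small the ghost state can be, and whether quantifier-free invariants need four sweeps.

## A Proofs

### Proof of Theorem 6.1

Let $\Pi_0$ be the problem of Section 2.1. Let $\Pi$ have an additional immutable nullary relation $f$, and behave as $\Pi_0$ when $f$ holds and as $\Pi_0^{-1}$ otherwise. It is stratified and has the safe inductive invariant $(f\wedge I_0)\vee(\neg f\wedge\neg I_0)$. Reversing $\Pi$ amounts to negating $f$, so it suffices to rule out a forward sweep. We work with states in which $f$ holds.

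Suppose $H$ is a history with $m$ symbols that preserves stratification, and $J$ is a universal safe inductive invariant of $\Pi+H$.

*A reachable state.* For integers $p,q$ to be chosen, take $p$ letters, and take as automaton states all words of length $q$. Let $E(x,a,y)$ hold when $y$ is obtained from $x$ by deleting its first letter and appending $a$. Start from an initial state and inspect every word. This reaches a state $\sigma$ of $\Pi+H$ in which $D$ is full, and $\sigma\models J$.

*A small substructure.* Build a substructure $\sigma_0$ of $\sigma$ one sort at a time, in a topological order of the sort graph. For a sort $s$, let $B_s$ be the set of values taken by function symbols of result sort $s$, constants included, on the arguments already chosen. Keep all letters. For the state sort, keep $B_s$. For an index sort, keep all integers within distance $mq$ of $B_s$.

The result is closed under all functions, so it satisfies $J$ and $Z$. By induction along the sort graph, it has at most $C(q)\,p^e$ elements, where $e$ depends only on the vocabulary and $C(q)$ is independent of $p$. Choose $q=e+1$ and $p>C(q)$. Then some word $a_1\cdots a_q$ is missing from $\sigma_0$.

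*A violation.* Starting from $\sigma_0$, and staying in its domain, read $a_1,\dots,a_q$. In each step let $A'$ be exactly the set of successors of $A$ within this domain. The guard holds because $D$ is full. After $i$ steps, every word in $A$ ends with $a_1\cdots a_i$. After $q$ steps, $A$ is therefore empty.

It remains to check that $H_1$ can be executed within the domain. Definitions (D1) and (D2) always can. By stratification, a definition (D2) cannot return one of its arguments, so it returns only values already taken by other function symbols. A definition (D3) moves such a value by one. Thus, after $k$ executions of (D3), all function values of an index sort $s$ are within distance $k$ of $B_s$. There are at most $mq$ executions, so every required integer is present.

Each of these steps preserves $J$. The last state satisfies $J\wedge\beta$, contradicting the safety of $J$. ∎

### Proof of Theorem 6.2

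Put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. We use the following weak form of the known bounds on cut elimination [18, 19], which is insensitive to sorts.

> For every $q$ there is an $h$ such that any tree-like sequent derivation of size $\ell$, whose cut formulas are prenex with at most $q$ quantifier blocks, can be transformed into a cut-free derivation of the same sequent with at most $\exp_h(\ell)$ lines.

Fix this $h$ and put $k=h+2$.

*The problem.* The vocabulary has constants $o,c$, a unary function $s$, and a ternary relation $P$. Let

$$
\begin{aligned}
A_1&=\forall x.\ P(x,o,s(x)),\\
A_2&=\forall x,y,v,z.\ P(x,y,v)\wedge P(v,y,z)\to P(x,s(y),z),\\
\iota&=A_1\wedge A_2\wedge c=o,\\
\beta&=\forall y_1,\dots,y_k.\ \neg\big(P(o,c,y_1)\wedge P(o,y_1,y_2)\wedge\dots\wedge P(o,y_{k-1},y_k)\big).
\end{aligned}
$$

A transition sets $c'=s(c)$ and changes nothing else. The intended meaning of $P(x,y,z)$ is $z=x+2^y$.

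*An invariant.* Following Orevkov [17], define $F_0(y)=\mathit{true}$ and

$$F_{i+1}(y)=\forall x.\ F_i(x)\to\exists z.\ F_i(z)\wedge P(x,y,z).$$

Under $A_1\wedge A_2$, each $F_i$ holds of $o$ and is closed under $s$. This follows by induction on $i$. For $F_{i+1}(o)$, take $z=s(x)$. For closure, apply $F_{i+1}(y)$ twice and use $A_2$.

Hence $A_1\wedge A_2\wedge F_k(c)$ is inductive. It is safe because $F_{i+1}(y)$, applied to $x=o$, yields a $z$ with $F_i(z)\wedge P(o,y,z)$. Doing this $k$ times contradicts $\beta$.

*A small contradiction.* Suppose a ghost extension has a prenex safe inductive invariant $J$ with at most $q$ blocks. Fix cut-free derivations of its verification conditions from finitely many equality axioms and sentences of $Z$.

Let $U_n$ be the $n$-step unrolling of the extension over $n+1$ copies of its vocabulary, together with the required copies of these axioms. It consists of $O(n)$ universal sentences of bounded length. Chaining the three derivations refutes $U_n$ in size $n^{O(1)}$, with cuts only on copies of $J$. By cut elimination and Herbrand's theorem, some set of $G\le\exp_h(n^{O(1)})$ ground instances of $U_n$ is propositionally inconsistent.

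We may assume that these instances have term depth $O(G)$, by a standard unification argument [20]. Replace each instance by its quantifier-free matrix with fresh variables, and unify all pairs of atoms that coincided in the ground set. The ground substitution is a unifier, so a most general unifier exists. It preserves these coincidences, and hence inconsistency. Its terms have depth at most the total size of the matrices. Replace any remaining variables by constants.

*An almost correct trace.* Put $M=\exp_k(n)$. Take the domain $\mathbb N$, with $o=0$, with $s$ the successor function, and with $c=t$ in state $t$ for $0\le t\le n$. Let $P(x,y,z)$ hold exactly when $z=x+2^y$ and $z<M$.

Then $A_2$ and all transitions hold. The last state satisfies $\beta$, since a violating chain would need $y_k=M$. Evaluate the ghost code along this sequence, with index sorts interpreted as $\mathbb Z$. In the resulting structure, every sentence of $U_n$ holds except $A_1$, and $A_1$ fails only at arguments $x\ge M-1$.

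Give each $x\in\mathbb N$ the weight $x$, and each element of an index sort the weight $0$. The *excess* of a function symbol is the least $e\ge0$ such that the weight of its result exceeds the largest weight of its arguments by at most $e$. For a constant, the excess is its weight.

The original symbols have excess at most $n+1$. A definition (D2) multiplies the largest excess so far by at most the depth of its term, and (D3) introduces excess $0$. Only $O(n)$ definitions are executed, so every excess is $2^{O(n)}$.

Every term in the inconsistent set thus has weight at most $O(G)\cdot2^{O(n)}$. For large $n$, this is less than $\exp_{h+2}(n)-1=M-1$. All the instances are then true in our structure, a contradiction.

The last claim of the theorem follows from Theorem 4.3, since a Boolean combination of prenex sentences with at most $q-1$ blocks has a prenex form with at most $q$ blocks. ∎

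**Remark.** For any cyclic sort graph, replace $s(x)$ by the composition of function symbols around a cycle, filling their other arguments with constants. Interpret all non-index sorts as $\mathbb N$, weighted as above. Interpret one function on the cycle as the successor of its relevant argument, the others on the cycle as projections, and all remaining functions as $0$. The proof is otherwise unchanged.
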